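\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\def\cE{{\mathcal E}} \def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\cH{{\mathcal H}} \def\cK{{\mathcal K}} \def\cY{{\mathcal Y}}
\newcommand\eps{\varepsilon}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wit}{wit}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title{The optimal rate of infinitesimal containment}
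\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czyk proved that the Bernoulli shift of a group $\Gamma$ is infinitesimally contained in the regular action: sets of measure at most $\delta$ have the same local statistics as finite subsets of $\Gamma$, up to a relative error which vanishes with $\delta$. We determine the order of this error. It is at most $9/\sqrt{\log(1/\delta)}$ for every infinite group, every window and any number of sets. This order is attained with a bounded window and boundedly many sets, and no bound of smaller order holds even if the constant may depend on the group. The upper bound extends to Gaussian actions with a tempered tensor power, which gives actions that are infinitesimally contained in $\Gamma$ but not weakly contained in the Bernoulli shift. We also show that on every group, exact or not, sparse factor of iid subsets can be cheaply cut into finite pieces. This answers a question of Cs\'oka, Mester and Pete.
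\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A graphing of cost close to $1$ has large degree only on a small part of the space. For this reason the fixed price problem leads one to ask what small subsets of the Bernoulli shift $[0,1]^\Gamma$ can look like. Cs\'oka, Mester and Pete \cite{CMP} studied this on trees. Fr\k{a}czyk \cite{Fr} gave an answer for all groups: locally, small subsets look like finite subsets of $\Gamma$. In this paper we find out how small they have to be.

Throughout, $\Gamma$ is a countably infinite group, a \emph{window} is a finite subset of $\Gamma$ containing $1$, and
$$L:=\log(1/\delta),\qquad 0<\delta<1.$$
Constants implied by $O(\cdot)$ and $\gg$ are absolute unless a subscript says otherwise.

\subsection{Infinitesimal containment}
\begin{defn}
Let $(X,\mu)$ be a probability measure preserving (p.m.p.) action of $\Gamma$ and let $F$ be a window. An \emph{$(F,\eps)$-model} of sets $A_1,\dots,A_k\subset X$ consists of finite sets $B_1,\dots,B_k\subset\Gamma$ and a number $\lambda>0$ such that
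$$\big|\mu(A_i\cap\gamma A_j)-\lambda|B_i\cap\gamma B_j|\big|\le\eps\max_l\mu(A_l)\qquad\text{for all } i,j\le k,\ \gamma\in F.$$
Let $\eps_{X,F,k}(\delta)$ be the infimum of those $\eps$ for which every $k$-tuple of sets of measure at most $\delta$ has an $(F,\eps)$-model. For the Bernoulli shift $X=[0,1]^\Gamma$ we write $\eps_{\Gamma,F,k}(\delta)$.
\end{defn}

In the terminology of \cite{Fr}, $X$ is \emph{infinitesimally contained} in $\Gamma$ if $\eps_{X,F,k}(\delta)\to0$ as $\delta\to0$, for all $F$ and $k$. The main result of that paper \cite[Theorem 1.6]{Fr} is that the Bernoulli shift has this property. No rate is stated there. The proof gives the error $O(L^{-1/3}\log L)$ for a nested pair of sets \cite[Section 5]{Fr}, and loses a factor depending on $k|F|$ in passing to tuples. We prove a better bound, with no dependence on $\Gamma$, $F$ or $k$.

\begin{thm}\label{mthm-upper}
For all $\Gamma,F,k$ and $\delta$ we have $\eps_{\Gamma,F,k}(\delta)\le 9L^{-1/2}$.
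\end{thm}

Entropy inequalities, such as those of \cite{CHV,CMP}, compare quantities of size $\delta L$ up to errors of size $\delta$. One might therefore expect the true rate to be $L^{-1}$. It is not.

\begin{thm}\label{mthm-lower}
There are absolute constants $c>0$ and $N,k\in\mathbb N$ with the following property. For every $\delta\le1/2$ there are a finitely generated group $\Gamma$ and a window $F$ with $|F|\le N$ such that $\eps_{\Gamma,F,k}(\delta)\ge cL^{-1/2}$.
\end{thm}

Thus the best bound valid for all groups has order exactly $L^{-1/2}$. The group in Theorem \ref{mthm-lower} changes with $\delta$. Fixing the group, the window and the number of sets does not lead to a better general bound.

\begin{thm}\label{mthm-single}
\begin{enumerate}
\item There are a $4$-generated group $\Gamma$, a window $F$ and $k\in\mathbb N$ such that $\eps_{\Gamma,F,k}(\delta)\gg L^{-1/2}(\log L)^{-6}$ for all small $\delta$.
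\item For every function $\phi(\delta)=o(L^{-1/2})$ there are a $4$-generated group $\Gamma$, a window $F$ and $k\in\mathbb N$ such that $\eps_{\Gamma,F,k}(\delta)>\phi(\delta)$ along a sequence $\delta\to0$.
\end{enumerate}
\end{thm}

\subsection{Gaussian actions}
Let $X_\pi$ be the Gaussian action of an orthogonal representation $\pi$ of $\Gamma$ on a separable real Hilbert space. For the regular representation this is the Bernoulli shift, so the next result contains Theorem \ref{mthm-upper}. A representation is \emph{tempered} if it is weakly contained in the regular one.

\begin{thm}\label{mthm-gauss}
If $\pi^{\otimes p}$ is tempered for some $p\ge1$, then $\eps_{X_\pi,F,k}(\delta)\le9\sqrt{p/L}$ for all $F,k,\delta$. In particular $X_\pi$ is infinitesimally contained in $\Gamma$.
\end{thm}

The hypothesis on a tensor power comes from Boutonnet's work on solid ergodicity \cite{Bo}. All p.m.p. actions shown in \cite{Fr} to be infinitesimally contained in $\Gamma$ are weakly contained in the Bernoulli shift, and that paper asks whether there are others.

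\begin{cor}\label{cor-new}
The free group of rank two has a p.m.p. action which is infinitesimally contained in the regular action and is not weakly contained in the Bernoulli shift.
\end{cor}

\subsection{Sparse factor of iid subsets}
A set $U\subset[0,1]^\Gamma$ defines the \emph{factor of iid} subset $E=\{g\in\Gamma\mid g^{-1}x\in U\}$, of density $\mu(U)$. For a finite $S\subset\Gamma$, the \emph{$S$-components} of a subset of $\Gamma$ are its components for the edges $\{g,gs\}$, $s\in S$.

\begin{thm}\label{mthm-cut}
Let $S\subset\Gamma$ be finite and let $E$ be a factor of iid subset of density at most $\delta$. Using additional iid labels, one can choose a factor of iid subset $E'\subset E$ such that all $S$-components of $E\setminus E'$ are finite and
$$\PP(1\in E')\le17|S|\,L^{-1/2}\,\PP(1\in E).$$
The order $L^{-1/2}$ is optimal, even among sets $S$ of bounded size.
\end{thm}

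In the language of \cite{CMP}, a factor of iid percolation with $\eta$-non-hyperfinite clusters has density at least $\exp(-(17|S|/\eta)^2)$. So their property (SiT) holds for factors of iid on every Cayley graph. This answers \cite[Question 1.5]{CMP}, where failure on non-exact groups was expected. For weak limits of factors of iid the property does fail on such groups \cite{JMPW,CMP}. A qualitative form of Theorem \ref{mthm-cut} could presumably be extracted from the methods of \cite{Fr}, but it is stated there only for exact groups.

If $\Gamma$ is exact, the finite pieces can be cut further. By iterating uniform local amenability \cite{BNSWW}, every finite set splits into $S$-components of size bounded in terms of $\Gamma,S,\eps$ after an $\eps/2$ fraction of it is removed. Hence \cite[Theorem 1.9]{Fr} holds with $\delta=\exp(-(34|S|/\eps)^2)$, whatever the exact group.

\subsection{Methods}
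The upper bound follows the plan of \cite{Fr}, where the entropy of a small set is distributed over $\Gamma$ by revealing the labels one by one, as in \cite{CHV}. We reveal all labels at once, in continuous time. The entropy then becomes the squared norm of a vector, the F\"ollmer drift \cite{Fo,Le}, and the necessary estimates reduce to one identity and the triangle inequality.

The lower bound takes more work. We first build a random subset of a high-dimensional discrete torus, of density $e^{-c\ell^2}$, which carries a uniformly spread family of paths of length $2\ell$ with distant endpoints. The square root has the same origin as in Raz's counterexample to strong parallel repetition \cite{Raz}. We then encode this set so that a bounded window can check it, using the linearity test \cite{BLR} and expanding Cayley graphs \cite{Ka,EJ}. Finally, a graph product of cyclic groups turns the paths into an inequality which all finite sets satisfy and our set violates.

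\subsection{Structure of the paper}
Section \ref{sec-drift} introduces the drift, and Section \ref{sec-upper} contains the upper bounds. The subset of the torus is constructed in Section \ref{sec-torus} and encoded in Section \ref{sec-tests}. The lower bounds are deduced in Section \ref{sec-lower}. Section \ref{sec-questions} lists what remains open.

\section{The drift of a small set}\label{sec-drift}

Let $\pi$ act on $\cH$, and let $(\Omega,\mu)$ be the Gaussian action of $1\otimes\pi$ on $L^2([0,1];\cH)$. The Gaussian variables $\beta_t(h)$ attached to $1_{[0,t]}h$ form a cylindrical Brownian motion. Its filtration $(\cF_t)$ is $\Gamma$-invariant, and $\cF_1$ is the full $\sigma$-algebra. Since $\beta_1$ generates a factor isomorphic to $X_\pi$, it suffices to treat subsets of $\Omega$. If $\pi$ is the regular representation, then $\Omega$ consists of iid Brownian paths indexed by $\Gamma$, so it is isomorphic to $[0,1]^\Gamma$.

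For $A\subset\Omega$, the martingale representation theorem gives a unique square integrable predictable $\cH$-valued process $m^A$ with
$$M^A_t:=\mu(A\mid\cF_t)=\mu(A)+\int_0^t\langle m^A_s,d\beta_s\rangle.$$
The \emph{drift} of $A$ is $v^A:=m^A/M^A$, taken to be $0$ where $M^A=0$. Uniqueness implies $v_t^{\gamma A}(x)=\pi(\gamma)v_t^A(\gamma^{-1}x)$. The next lemma is a form of F\"ollmer's formula for relative entropy.

\begin{lem}\label{lem-identity}
If $C\subset A$ and $\mu(C)>0$, then
$$\EE\Big[1_C\int_0^1|v_t^C-v_t^A|^2dt\Big]=2\mu(C)\log\frac{\mu(A)}{\mu(C)}.$$
\end{lem}
\begin{proof}
The function $\Phi(a,c)=c\log(c/a)$, with $\Phi(a,0)=0$, is continuous on the triangle $0\le c\le a\le1$. We have $\Phi_{cc}=1/c$, $\Phi_{ac}=-1/a$ and $\Phi_{aa}=c/a^2$. Let $T_n=\inf\{t\mid M^C_t\le1/n\}\wedge1$, where $1/n<\mu(C)$. Up to time $T_n$ the first derivatives of $\Phi$ at $(M^A,M^C)$ are bounded, so It\^o's formula gives
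$$\EE\,\Phi(M^A_{T_n},M^C_{T_n})-\Phi(\mu(A),\mu(C))=\frac12\EE\int_0^{T_n}M^C_t|v^C_t-v^A_t|^2dt.$$
Let $T=\lim T_n$. Either $M_T^C=0$ or $T=1$, and in both cases $\Phi(M_T^A,M_T^C)=0$. If $T<1$, then $M^C$ stays at $0$ after $T$. Letting $n\to\infty$ and using $M_t^C=\EE[1_C\mid\cF_t]$ we obtain the formula.
\end{proof}

Put $\cK=L^2([0,1];\cH^{\otimes p})$. The group acts on $\cK$ by $1\otimes\pi^{\otimes p}$, and on $L^2(\Omega;\cK)$ by $(\gamma\eta)(x)=\gamma\cdot\eta(\gamma^{-1}x)$. Write $L_A=\log(1/\mu(A))$.

\begin{prop}\label{prop-eta}
There are vectors $\eta_A\in L^2(\Omega;\cK)$, defined for $\mu(A)<1$, such that
\begin{enumerate}
\item $\eta_{\gamma A}=\gamma\eta_A$, $\eta_A$ vanishes off $A$, and $\|\eta_A\|^2=\mu(A)$;
\item $\|1_C\eta_A-\eta_C\|^2\le2p\,\mu(A)/L_A$ whenever $C\subset A$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume first that $p=1$. Put $\eta_A=1_Av^A/\sqrt{2L_A}$, and $\eta_A=0$ if $A$ is null. Since $v^\Omega=0$, Lemma \ref{lem-identity} for the pair $A\subset\Omega$ gives (1). For (2) we may assume that $\mu(C)=e^{-a}\mu(A)$ with $0\le a<\infty$. Then $L_C=L_A+a$ and
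$$1_C\eta_A-\eta_C=\frac{1_C(v^A-v^C)}{\sqrt{2L_A}}+\frac{\sqrt{L_C}-\sqrt{L_A}}{\sqrt{L_A}}\,\eta_C .$$
The first term has norm $\sqrt{\mu(C)a/L_A}$ by Lemma \ref{lem-identity}. The norm of the second is no larger, because $\sqrt{L_C}-\sqrt{L_A}\le\sqrt a$. Now use $4ae^{-a}\le2$.

For general $p$, compose these vectors pointwise with the map $\Theta(u)=u^{\otimes p}/|u|^{p-1}$, $\Theta(0)=0$. It is equivariant and preserves norms. If $u,u'$ make an angle $\alpha$, then
$$|\Theta(u)-\Theta(u')|^2=(|u|-|u'|)^2+2|u||u'|(1-\cos^p\alpha)\le p\,|u-u'|^2.\qedhere$$
\end{proof}

Put $\theta=\sqrt{2p/L}$ and suppose that $\mu(A),\mu(A')\le m\le\delta$. Comparing with $\eta_C$, we get from Proposition \ref{prop-eta}
\begin{align}
\big|\|1_C\eta_A\|^2-\mu(C)\big|&\le2\theta m&&\text{for }C\subset A,\label{eq-mass}\\
\|1_C(\eta_A-\eta_{A'})\|&\le2\theta\sqrt m&&\text{for }C=A\cap A'.\label{eq-close}
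\end{align}

\section{Proofs of the upper bounds}\label{sec-upper}

Let $\nu$ be the product of $\mu$, counting measure and Lebesgue measure on $\Omega\times\Gamma\times(0,\infty)$, where $\Gamma$ acts by $\gamma(x,z,r)=(\gamma x,\gamma z,r)$. If $\eta\in L^2(\Omega;\ell^2(\Gamma;\ell^2))$ takes values in a multiple of the regular representation, set
$$\cE(\eta)=\{(x,z,r)\mid 0<r<|\eta(x)(z)|^2\}.$$
This plays the role of the entropy support map of \cite{Fr}. Clearly $\cE(\gamma\eta)=\gamma\cE(\eta)$. Let $\cE_C(\eta)$ be the part of $\cE(\eta)$ above $C\subset\Omega$. Then $\nu(\cE_C(\eta))=\|1_C\eta\|^2$, and by Cauchy--Schwarz
\begin{equation}\label{eq-cs}
\nu\big(\cE_C(\eta)\,\Delta\,\cE_C(\eta')\big)\le\|1_C(\eta-\eta')\|\,(\|\eta\|+\|\eta'\|).
\end{equation}

\begin{proof}[Proof of Theorems \ref{mthm-upper} and \ref{mthm-gauss}]
Let $A_1,\dots,A_k\subset\Omega$ with $0<m:=\max_i\mu(A_i)\le\delta$, and write $\eta_i=\eta_{A_i}$. We first move the $\eta_i$ to a multiple of the regular representation. Approximate each $\eta_i$ by a simple function vanishing off $A_i$, and let $h_1,\dots,h_n\in\cK$ be the non-zero values of these functions. As $\cK$ is tempered, there are $\tilde h_a\in\ell^2(\Gamma;\ell^2)$ with $\langle\tilde h_a,\gamma\tilde h_b\rangle$ as close as we like to $\langle h_a,\gamma h_b\rangle$ for all $\gamma\in F$. Substituting $\tilde h_a$ for $h_a$ gives functions $\tilde\eta_i$ vanishing off $A_i$. For $\gamma\in F$ and $C=A_i\cap\gamma A_j$, the norms
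$$\|\tilde\eta_i\|,\qquad\|1_C\tilde\eta_i\|,\qquad\|1_C(\tilde\eta_i-\gamma\tilde\eta_j)\|$$
are determined by those inner products. So they are arbitrarily close to the same norms for the $\eta_i$.

Let $\cE_i=\cE(\tilde\eta_i)$. The set $\cE_i\cap\gamma\cE_j$ lies above $C$. By \eqref{eq-mass}, \eqref{eq-close} and \eqref{eq-cs}, its measure differs from $\mu(C)$ by at most $6\theta m$ plus an arbitrarily small error. Note that $6\theta<9\sqrt{p/L}$.

It remains to pass to finite sets, as in \cite[Lemma 2.6]{Fr}. The sets $B_i^{x,r}=\{z\mid(zx,z,r)\in\cE_i\}$ are finite for almost all $(x,r)$, and
$$\nu(\cE_i\cap\gamma\cE_j)=\iint|B_i^{x,r}\cap\gamma B_j^{x,r}|\,d\mu(x)\,dr.$$
The vectors $(|B_i\cap\gamma B_j|)_{i,j,\gamma\in F}$ of finite tuples are closed under addition, since we may take the union of one tuple with a distant right translate of another. The closure of the set of their positive multiples is therefore a convex cone. It contains the integral above, which finishes the proof.
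\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-new}]
Fix $\sqrt3/2<s<1$. The function $s^{|\gamma|}$ on the free group is positive definite \cite{Ha}. Let $\pi$ be the associated orthogonal representation, with cyclic vector $\xi$. The vectors $\pi(\gamma_1)\xi\otimes\dots\otimes\pi(\gamma_p)\xi$ span a dense subspace of $\pi^{\otimes p}$, and their matrix coefficients are bounded by multiples of $s^{p|\gamma|}$. These are square summable once $3s^{2p}<1$. Then $\pi^{\otimes p}$ is tempered and Theorem \ref{mthm-gauss} applies.

The average of $\pi$ over the two generators and their inverses has norm at least $s$, while in the regular representation it has norm $\sqrt3/2$ \cite{Kes}. So $\pi$ is not tempered. But $\pi\subset L^2_0(X_\pi)$, and $L^2_0$ of an action weakly contained in the Bernoulli shift is tempered \cite[Proposition 10.5]{Kec}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{mthm-cut}]
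We may assume $S\ne\emptyset$. Take $\pi$ regular and $p=1$, and let $E=\{g\mid x\in gU\}$ with $U\subset\Omega$ and $m=\mu(U)$. For $g\in E$ let $R_g\subset\Gamma\times(0,\infty)$ be the fiber of $\cE(\eta_{gU})$ above $x$, and write $|R_g|$ for its measure.

We use correlated sampling \cite{KT}. Independently of $x$, let points of $\Gamma\times(0,\infty)$ arrive in time according to a Poisson process of unit intensity. Each $g\in E$ with $|R_g|>0$ selects the first point that falls in $R_g$. Put $g$ in $E'$ if $|R_g|<1/2$, or if for some $s\in S$ the element $gs$ lies in $E$ and does not select the same point as $g$.

All elements of an $S$-component of $E\setminus E'$ select the same point. For each $z\in\Gamma$ we have $\EE\sum_g|\eta_{gU}(x)(z)|^2=m<\infty$. Thus, almost surely, every point $(z,r)$ belongs to only finitely many $R_g$, and the components are finite.

Let $C=\{x\in U\mid|R_1|<1/2\}$. Then $\|1_C\eta_U\|^2\le\mu(C)/2$, so $\mu(C)\le4\theta m$ by \eqref{eq-mass}. Given $x\in(U\cap sU)\setminus C$, the elements $1$ and $s$ fail to select the same point with probability $|R_1\Delta R_s|/|R_1\cup R_s|\le2|R_1\Delta R_s|$. By \eqref{eq-close} and \eqref{eq-cs} the integral of this bound over $U\cap sU$ is at most $8\theta m$. Altogether $\PP(1\in E')\le12|S|\theta m\le17|S|L^{-1/2}m$.
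\end{proof}

\section{A sparse subset of a torus}\label{sec-torus}

Fix $\kappa=1/2000$ and an integer $\ell\ge1/\kappa$. Put $t=\kappa\ell$ and $Z=\ZZ/3\ell\ZZ$. Let $d$ be an even integer, very large in terms of $\ell$. We call elements of $Z^d$ \emph{vertices}. The set of \emph{steps} $\Sigma\subset\{\pm1\}^d$ consists of the vectors with exactly $d/2$ entries $+1$. Two vertices $x,x'$ are \emph{far} if for every $i$ the distance from $x_i$ to $x_i'$ in the cycle $Z$ is at least $\ell$.

Let $H=\Sym(d)$ and $\Lambda=Z^d\rtimes H$. The group $\Lambda$ acts on $Z^d$ and preserves farness. It also acts on $I=\{1,\dots,d\}\times Z$, where $(i,j)$ stands for the hyperplane $\{x_i=j\}$, and hence on $\cY=\{\pm1\}^I$. To $\omega=(i,j)\in I$ we attach the \emph{slab}
$$Q_\omega=\{x\in Z^d\mid j-x_i\in\{1,\dots,\ell\}\}.$$
A slab contains no far pair. Let $\alpha=\pi/(\ell+1)$ and $\psi(j)=\sqrt{2/(\ell+1)}\,\sin(j\alpha)$, so that $\sum_{j=1}^\ell\psi(j)^2=1$ and $\sum_{j=1}^{\ell-1}\psi(j)\psi(j+1)=\cos\alpha$. For $y\in\cY$ define
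$$f_y(x)=d^{-1/2}\sum_{i=1}^d\sum_{j=1}^\ell\psi(j)\,y_{i,x_i+j},\qquad U_y=\{x\mid f_y(x)>t\}.$$
Whether $x\in U_y$ depends only on the labels $y_\omega$ with $x\in Q_\omega$.

The \emph{view} of the coordinate $i$ at $x$ is $(y_{i,x_i+j})_{j\in Z}\in\{\pm1\}^Z$. A step $\sigma$ shifts it cyclically by $\sigma_i$. The \emph{table} of an edge $(x,x+\sigma)$, $\sigma\in\Sigma$, records for each $(\tau,e)\in\{\pm1\}^Z\times\{\pm1\}$ the number of coordinates with view $\tau$ and $\sigma_i=e$. Tables are unchanged when $\Lambda$ acts simultaneously on $y$ and the edge. Conversely,
\begin{equation}\label{eq-orbit}
\text{two edges with the same table lie in one orbit of the stabilizer }\Lambda_y\text{ of }y.
\end{equation}
Indeed, translate the first edge to the origin, permute the coordinates to match views and signs, and translate to the second edge. This element fixes $y$, since the views at a vertex determine $y$.

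A table is \emph{$\zeta$-flat} if all its entries are within $\zeta d$ of $2^{-3\ell-1}d$. A path with flat tables can be rearranged so that every coordinate travels a long way.

\begin{lem}\label{lem-reglue}
There is $\zeta=\zeta(\ell)>0$ such that the following holds for large $d$ and all $y$. For every path of $2\ell$ steps with $\zeta$-flat tables there is a path of $2\ell$ steps with the same sequence of tables whose endpoints are far.
\end{lem}
\begin{proof}
Consider the network with nodes $(n,\tau)$, where $0\le n\le2\ell$ and $\tau$ is a view. For $n<2\ell$ and $e=\pm1$ there is an arc $(n,\tau,e)$ from $(n,\tau)$ to $(n+1,\tau')$, where $\tau'$ is $\tau$ shifted by $e$. A \emph{trajectory} is a path from level $0$ to level $2\ell$. It is given by an initial view and signs $e_1,\dots,e_{2\ell}$, and we identify it with its indicator function on arcs. Call it \emph{long} if $|\sum e_n|\ge\ell$.

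Every trajectory is an integer combination of long ones. To see this, note that any sign sequence can be reached from $(+,\dots,+)$ by exchanging neighbouring signs and flipping the last sign. Such a move changes the indicator by a vector which depends only on the move and on the node at which it happens. That vector is also the difference of two trajectories with at most one minus sign, and these are long.

Let $\Phi$ be the sum of all long trajectories. It takes the same value on all arcs, because shifts permute the views and longness is preserved by negating all signs. The tables of the given path form an integer flow $T$, which is the sum of the $d$ trajectories of the coordinates. Let $m$ be the largest integer with $T-m\Phi\ge0$. If $\zeta$ is small and $d$ is large, then $m\gg_\ell d$. The flow $T-m\Phi$ has entries $O_\ell(\zeta d+1)$, so it is a sum of $O_\ell(\zeta d+1)$ trajectories. Hence it is an integer combination of long trajectories with coefficients $O_\ell(\zeta d+1)$. For small $\zeta$ and large $d$ these coefficients are less than $m$ in absolute value, and therefore $T$ is a sum of $d$ long trajectories.

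Assign these trajectories to the coordinates so that the initial views match those at the start of the given path. Their signs define a new path with the same tables; in particular its steps lie in $\Sigma$. Each coordinate is displaced by between $\ell$ and $2\ell$ in absolute value, so the endpoints are far.
\end{proof}

Let $\cG_y$ be the set of edges $(x,x+\sigma)$ with both ends in $U_y$ and with $\zeta$-flat table. It is symmetric, and $\cG_{by}=b\cG_y$ for $b\in\Lambda$. With $\sigma$ uniform in $\Sigma$ and $P\subset Z^d$, put
$$\deg_y(x)=\PP_\sigma\big[(x,x+\sigma)\in\cG_y\big],\qquad\partial_yP=\sum_{x\in P}\PP_\sigma\big[(x,x+\sigma)\in\cG_y,\ x+\sigma\notin P\big].$$
We say that $x$ is \emph{good} for $y$ if $\deg_y(x)\ge0.9$.

\begin{prop}\label{prop-torus}
For large $d$ the following hold.
\begin{enumerate}
\item If $y\in\cY$ is uniform, then $0<\PP(0\in U_y)\le e^{-t^2/2}$ and $\PP(0\text{ is good}\mid0\in U_y)\ge0.98$.
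\item For all $y\in\cY$ and $P,Q\subset Z^d$ such that $Q$ contains no far pair,
$$\#\{x\in P\cap Q\mid x\text{ is good for }y\}\le\tfrac59|P|+2\ell\,\partial_yP.$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) The bound $e^{-t^2/2}$ is Hoeffding's inequality. The law of $(f_y(0),f_y(\sigma))$ does not depend on $\sigma\in\Sigma$. By the central limit theorem it converges, as $d\to\infty$, to the law of the projections $(G,G')$ of a standard planar Gaussian on two unit vectors at angle $\alpha$. The event $G>t\ge G'$ requires the planar Gaussian to have length more than $t$, and on each circle it occupies an angle at most $\alpha$. So its probability is at most $\frac{\alpha}{2\pi}e^{-t^2/2}$. Since $t\ge1$, we have $\PP(G>t)\ge e^{-t^2/2}/(2t\sqrt{2\pi})$, and thus
$$\PP(G'\le t\mid G>t)\le\frac{\sqrt{2\pi}\,t}{\ell+1}<3\kappa.$$
The table of $(0,\sigma)$ is $\zeta$-flat with probability tending to $1$, while $\PP(0\in U_y)$ has a positive limit. Hence $\EE[1-\deg_y(0)\mid0\in U_y]\le4\kappa$ for large $d$. Markov's inequality gives the claim.

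(2) We may assume $\cG_y\neq\emptyset$. Run the stationary simple random walk on $\cG_y$ for $2\ell$ steps, so that each of its edges is uniform in $\cG_y$. Rearrange it by Lemma \ref{lem-reglue}, and then apply an independent uniform element of $\Lambda_y$. We get a path $x^0,\dots,x^{2\ell}$ with far endpoints. By \eqref{eq-orbit} and the $\Lambda_y$-invariance of $\cG_y$, each of its edges is again uniform in $\cG_y$. At most one endpoint lies in $Q$, so
$$1_{P\cap Q}(x^0)+1_{P\cap Q}(x^{2\ell})\le1_P(x^{2\ell})+\#\{n\mid x^{n-1}\in P,\ x^n\notin P\}.$$
Taking expectations and multiplying by $\sum_x\deg_y(x)$ gives
$$2\sum_{x\in P\cap Q}\deg_y(x)\le\sum_{x\in P}\deg_y(x)+2\ell\,\partial_yP\le|P|+2\ell\,\partial_yP.$$
Each good vertex of $P\cap Q$ contributes at least $9/5$ to the left side.
\end{proof}

\section{Local tests}\label{sec-tests}

A \emph{colouring} of a group $\Gamma$ is a map $\chi\colon\Gamma\to\{0,1,*\}$, where $*$ means blank. Its support is the set of non-blank sites, and $|\chi|$ is the size of the support. Given elements $s_1=1,s_2,\dots,s_N$, the \emph{pattern} at $g$ is $(\chi(gs_i))_{i\le N}$. We will single out two sets of patterns with non-blank first entry. Sites showing these patterns are called \emph{defects} and \emph{witnesses}, and their numbers are $\dft(\chi)$ and $\wit(\chi)$. This section is devoted to the following statement.

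\begin{prop}\label{prop-gap}
There are an absolute constant $N$ and a choice of the two sets of patterns such that for each $\ell\ge1/\kappa$ some infinite finitely generated group $\Gamma_\ell$, with elements $s_1=1,\dots,s_N$, has the following properties.
\begin{enumerate}
\item Every finitely supported colouring satisfies $\wit(\chi)\le0.48\,|\chi|+O(\ell)\dft(\chi)$.
\item There is a factor of iid colouring with no defects, whose support has density $\rho\in(0,e^{-\kappa^2\ell^2/2}]$, and for which $1$ is a witness with probability at least $0.49\rho$.
\end{enumerate}
\end{prop}

\subsection{The group}
Keep the notation of Section \ref{sec-torus}, with $d$ fixed. Let $r=3l$ be very large in terms of $\ell$ and $d$, and put
$$V=(\FF_2^r)^{\cY},\qquad K=\SL_r(\FF_2)^{\cY},\qquad\widehat\Lambda=V\rtimes(K\rtimes\Lambda).$$
Here $K$ acts on $V$ coordinatewise, and $\Lambda$ permutes the coordinates of both. Let $W$ be the graph product of cyclic groups of order $3$,
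$$W=\langle a_x,\ x\in Z^d\mid a_x^3=1,\ [a_x,a_{x'}]=1\text{ unless }x,x'\text{ are far}\rangle.$$
The finite group $\widehat\Lambda$ permutes the generators through its quotient $\Lambda$. We define $\Gamma_\ell=W\rtimes\widehat\Lambda$.

For $w\in W$ let $\Des(w)$ be the set of $x$ such that some reduced word for $w$ ends with $a_x^{\pm1}$. By the normal form theorem for graph products \cite{Gr}, two reduced words for one element differ by exchanges of neighbouring commuting syllables. Consequently:
\begin{itemize}
\item $\Des(w)$ contains no far pair;
\item exactly two of the three elements $w'\in w\langle a_x\rangle$ satisfy $x\in\Des(w')$.
\end{itemize}

We need two facts about expanders. First, the groups $\Sym(d)$ have generating sets of bounded size whose Cayley graphs form an expander family \cite{Ka}. Second, $\EL_3(R)$ has property (T) for every finitely generated ring $R$ with $1$ \cite[Theorem 1.1]{EJ}. As in \cite{Ka}, we write $K=\EL_3(M_l(\FF_2)^{\cY})$ and note that this ring has three generators. Two of them generate the diagonal copy of $M_l(\FF_2)$. The third has pairwise distinct coordinates, so that its matrix entries separate the points of $\cY$. Thus $K$ is a quotient of the Kazhdan group $\EL_3(\ZZ\langle x_1,x_2,x_3\rangle)$, and it too has expanding generators, with absolute constants.

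Let $S_0$ be the union of these generating sets of $K$ and $H$ and of their inverses. It is an expanding generating set of $KH=K\rtimes H$. Indeed, for $A\subset KH$ we have $|A\Delta Akh|\le|A\Delta Ak|+|A\Delta Ah|$. Averaging over $k\in K$, $h\in H$, and using expansion within each left coset of $K$ and of $H$, gives
\begin{equation}\label{eq-expand}
\min\{|A|,|KH\setminus A|\}=O\Big(\sum_{s\in S_0}|A\Delta As|\Big).
\end{equation}

\subsection{The tests}
Let $u,u'\in V$ have all their coordinates equal to the first, respectively the second, basis vector of $\FF_2^r$. For $D\subset\cY$ let $u_D$ agree with $u$ on $D$ and vanish elsewhere. Fix $\sigma_0\in\Sigma$ and put
$$D_1=\{y\mid(0,\sigma_0)\in\cG_y\},\qquad D_2=\{y\mid0\text{ is not good for }y\}.$$
A non-blank site $g$ is a \emph{defect} if it fails one of the following tests.
\begin{enumerate}
\item[(T1)] $\chi(gs)=\chi(g)$ for all $s\in S_0$.
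\item[(T2)] $\chi(g),\chi(gu),\chi(gu'),\chi(guu')$ are non-blank and their sum in $\FF_2$ is $0$.
\item[(T3)] If $\chi(gu_{D_1})\ne\chi(g)$, then $\chi(g\sigma_0)=\chi(g)$.
\item[(T4)] $\chi(ga_0)$ is non-blank.
\end{enumerate}
A non-blank site $g$ is a \emph{witness} if $\chi(gu)\ne\chi(g)=\chi(gu_{D_2})$. The elements appearing in these conditions form the list $s_1,\dots,s_N$. We pad $S_0$ with copies of $1$, so that $N$ and the two sets of patterns do not depend on $\ell$.

Every element of $\Gamma_\ell$ is uniquely a product $g=wvxkh$ with $w\in W$, $v\in V$, $x\in Z^d$, $k\in K$, $h\in H$. Let $\tilde u,\tilde u'\in V$ be the images of $u,u'$ under $xkh$. Then, for some $k'\in K$,
$$gu=w(v+\tilde u)xkh,\qquad g\sigma_0=wv(x+h\sigma_0)k'h,\qquad ga_0=(wa_x)vxkh.$$
Similarly, multiplication by $u'$ adds $\tilde u'$ to $v$, and multiplication by $u_D$ adds the restriction of $\tilde u$ to $xhD$. Observe that
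$$xhD_1=\{y\mid(x,x+h\sigma_0)\in\cG_y\},\qquad xhD_2=\{y\mid x\text{ is not good for }y\}.$$
If $x,h$ are fixed and $k$ is uniform, then $(\tilde u,\tilde u')$ is uniform among the pairs that are linearly independent in every coordinate. Its law is therefore within total variation distance $\beta:=3|\cY|2^{-r}$ of the uniform law on $V^2$. We take $r$ so large that $\ell\beta$ is below a small absolute constant.

\subsection{The factor of iid colouring}
\begin{proof}[Proof of Proposition \ref{prop-gap} (2)]
For $\omega\in I$ the subgroup $W_\omega=\langle a_x\mid x\in Q_\omega\rangle$ is abelian, hence finite. The group $\Gamma_\ell$ acts on the set of pairs $(wW_\omega,\omega)$ with finite stabilizers. Put iid uniform signs on these pairs, and define $y^w\in\cY$ by letting $y^w_\omega$ be the sign of $(wW_\omega,\omega)$. Each $y^w$ is uniform.

Independently, for each $w\in W$ choose a uniform family $(\varphi^w_y)_{y\in\cY}$ of non-constant affine functions $\FF_2^r\to\FF_2$. The affine action of $\widehat\Lambda$ on $V$ permutes such families. So this is an invariant independent assignment on the cosets of the finite subgroup $\widehat\Lambda$. Both sources of randomness are thus coinduced from finite subgroups. They are factors of iid, because the Bernoulli shift $[0,1]^{\Gamma_0}$ of a finite group $\Gamma_0$ is free and non-atomic, and so factors onto every p.m.p. action of $\Gamma_0$. Define, equivariantly,
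$$\chi(wvxkh)=\begin{cases}\varphi^w_y(v_y)&\text{if }x\in U_y,\text{ where }y=y^w,\\ {*}&\text{otherwise.}\end{cases}$$

Tests (T1) and (T2) clearly hold. If the premise of (T3) holds, then $y^w\in xhD_1$. In that case $x+h\sigma_0\in U_{y^w}$, and so $\chi(g\sigma_0)=\chi(g)$. For (T4), note that $y^{wa_x}_\omega=y^w_\omega$ whenever $x\in Q_\omega$. Hence $x\in U_{y^w}$ if and only if $x\in U_{y^{wa_x}}$.

If $x$ is good for $y^w$, then $\chi(gu_{D_2})=\chi(g)$, while $\chi(gu)\ne\chi(g)$ with conditional probability $2^{r-1}/(2^r-1)>1/2$. The two estimates now follow from Proposition \ref{prop-torus} (1).
\end{proof}

\subsection{Finite colourings}
The \emph{block} $(w,x)$ is the set of all $wvxkh$ with the given $w$ and $x$. In this subsection all counts of sites are divided by the size $|V||K||H|$ of a block. A colouring is \emph{regular} if on each block it is either identically blank or of the form $\varphi(v)$ with $\varphi\colon V\to\FF_2$ affine.

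\begin{lem}\label{lem-decode}
A finitely supported colouring $\chi$ can be made regular by changing it at $O(\dft(\chi)+\beta|\chi|)$ sites.
\end{lem}
\begin{proof}
On each left coset of $KH$ replace $\chi$ by its most frequent value. By \eqref{eq-expand} and (T1) this changes $O(\dft(\chi))$ sites. The number of defects remains $O(\dft(\chi))$, since each site is read by at most $N$ patterns. So we may assume that on each block $\chi$ is a function $\varphi\colon V\to\{0,1,*\}$.

Fix a block. Let $q$ be its fraction of non-blank sites, and let $e$ be its fraction of defects plus $\beta q$. For uniform $v,v',v''\in V$, the probability that $\varphi(v)\ne*$ and that (T2) fails on $v,v+v',v+v'',v+v'+v''$ is at most $e$. In particular $q(1-q)\le e$. If $q\le1/2$, make the block blank, at cost at most $2e$. Otherwise fill its blanks with $0$, again at cost at most $2e$. The new function $\bar\varphi$ fails the test with probability at most $3e$. Following \cite{BCHKS}, put $f=(-1)^{\bar\varphi}$. Then
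$$1-6e\le\EE f(v)f(v+v')f(v+v'')f(v+v'+v'')=\sum\hat f^{\,4}\le\max|\hat f|.$$
So $\bar\varphi$ is within $3e$ of an affine function. Summing over blocks proves the lemma.
\end{proof}

\begin{lem}\label{lem-regular}
A regular finitely supported colouring satisfies $\wit(\chi)\le(\frac{17}{36}+\beta)|\chi|+O(\ell)\dft(\chi)$.
\end{lem}
\begin{proof}
There are $n=|\chi|$ non-blank blocks. Say that an affine function $\varphi$ \emph{involves} $y\in\cY$ if it depends on the coordinate $v_y$. A non-blank block $(w,x)$ with function $\varphi$ is \emph{sound} if $\varphi$ is non-constant and $x$ is good for every $y$ that it involves. Let $n'$ be the number of non-blank blocks that are not sound.

A site of such a block, sound or not, is a witness exactly when the linear part of $\varphi$ equals $1$ on the restriction of $\tilde u$ to $\cY\setminus xhD_2$ and $0$ on its restriction to $xhD_2$. For a uniform $\tilde u$ this has probability $1/2$ in a sound block and at most $1/4$ in any other. Hence
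\begin{equation}\label{eq-wit}
\wit(\chi)\le(\tfrac12+\beta)n-\tfrac14n'.
\end{equation}

We count in two ways the number $n''$ of non-blank blocks $(w,x)$ with $x\in\Des(w)$. Group the blocks into triples $\{(wa_x^j,x)\}_{j=0,1,2}$. If a triple has both blank and non-blank members, then one of its blocks fails (T4) at every site. So such triples contain at most $2\dft(\chi)$ non-blank blocks in total. Every fully non-blank triple contributes $2$ to $n''$. Therefore
\begin{equation}\label{eq-low}
n''\ge\tfrac23\big(n-2\dft(\chi)\big).
\end{equation}

For each non-constant $\varphi$ fix one $y(\varphi)$ that it involves. Let $P_{w,\varphi}$ be the set of $x$ such that the block $(w,x)$ carries $\varphi$. Suppose that $x\in P_{w,\varphi}$, that $(x,x+h\sigma_0)\in\cG_{y(\varphi)}$, and that $x+h\sigma_0\notin P_{w,\varphi}$. Then $y(\varphi)\in xhD_1$, so for every $v$ the premise of (T3) holds for a fraction at least $\frac12-\beta$ of the $k\in K$. The conclusion of (T3) fails for at least half of the $v$, since the block $(w,x+h\sigma_0)$ is blank or carries a different affine function. Thus at least $1/5$ of the sites with these $w,x,h$ are defects. As $h\sigma_0$ is uniform in $\Sigma$ when $h$ is uniform in $H$, we get
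$$\sum_{w,\varphi}\partial_{y(\varphi)}P_{w,\varphi}\le5\dft(\chi).$$
Apply Proposition \ref{prop-torus} (2) with $y=y(\varphi)$, $P=P_{w,\varphi}$ and $Q=\Des(w)$, and sum over $w$ and non-constant $\varphi$. This bounds the number of sound blocks counted by $n''$, so
$$n''\le n'+\tfrac59n+10\ell\dft(\chi).$$
Together with \eqref{eq-low} this gives $n'\ge n/9-O(\ell)\dft(\chi)$. Substitute into \eqref{eq-wit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gap} (1)]
Changing $j$ sites changes each of $|\chi|$, $\dft(\chi)$ and $\wit(\chi)$ by $O(j)$. By the last two lemmas, every finitely supported colouring satisfies
$$\wit(\chi)\le\tfrac{17}{36}|\chi|+O(\ell)\big(\dft(\chi)+\beta|\chi|\big).$$
Since $17/36<0.48$, our choice of $r$ finishes the proof.
\end{proof}

\section{Proofs of the lower bounds}\label{sec-lower}

By a \emph{combination} of some sets we mean a set built from them by unions, intersections and differences. We first record that models control combinations (compare \cite[Lemma 2.2]{Fr}).

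\begin{lem}\label{lem-boolean}
Let $A_1,\dots,A_n$ have measure at most $m$. Add to this list the atoms
$$A_J=\bigcap_{(\gamma,i)\in J}\gamma A_i\setminus\bigcup_{(\gamma,i)\notin J}\gamma A_i,\qquad\emptyset\ne J\subset F\times\{1,\dots,n\}.$$
In an $(F,\eps)$-model of the enlarged list, every combination of the sets $\gamma B_i$, $\gamma\in F$, has $\lambda|\cdot|$ within $O_{n,|F|}(\eps m)$ of the measure of the same combination of the sets $\gamma A_i$.
\end{lem}
\begin{proof}
Let $B_J$ be the set modelling $A_J$, and let $B_J'$ be the atom of the sets $\gamma B_i$ indexed by $J$. We have $\lambda|B_J\setminus\gamma B_i|\le2\eps m$ for $(\gamma,i)\in J$, and $\lambda|B_J\cap\gamma B_i|\le\eps m$ otherwise. Hence $\lambda|B_J'|\ge\mu(A_J)-O_{n,|F|}(\eps m)$. Each $\gamma B_i$ is the disjoint union of the $B'_J$ with $(\gamma,i)\in J$, and $\lambda|\gamma B_i|\le\mu(A_i)+\eps m$. This gives the matching upper bound for every atom.
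\end{proof}

Let $\Gamma$ be any group containing $\Gamma_\ell$. Proposition \ref{prop-gap} (1) holds in $\Gamma$, by summing over left cosets. By part (2), there are disjoint sets $A_0,A_1\subset[0,1]^\Gamma$ of total measure $\rho$, depending only on the coordinates in $\Gamma_\ell$, such that the colouring of $\Gamma_\ell$ constructed above is given by $\chi(g)=j$ for $g^{-1}x\in A_j$.

\begin{lem}\label{lem-nomodel}
Let $B_0,B_1\subset\Gamma$ be finite and $\lambda>0$. Suppose that every combination of the sets $s_iB_j$ has $\lambda|\cdot|$ within $\eta\rho$ of the measure of the same combination of the sets $s_iA_j$. Then $\eta\gg1/\ell$.
\end{lem}
\begin{proof}
Colour $g$ by $j$ if $g^{-1}\in B_j\setminus B_{1-j}$, and leave it blank otherwise. The pattern at $g$ is determined by which of the sets $s_iB_j$ contain $g^{-1}$. Hence the support, the defects and the witnesses are, after inversion, combinations of these sets. Proposition \ref{prop-gap} gives $0.49-\eta\le0.48(1+\eta)+O(\ell)\eta$.
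\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm-lower} and of optimality in Theorem \ref{mthm-cut}]
Take $\ell=\lceil\sqrt{2L}/\kappa\rceil$, so that $\rho\le\delta$, and let $\Gamma=\Gamma_\ell$ and $F=\{s_1,\dots,s_N\}$. Apply Lemma \ref{lem-boolean} to $A_0,A_1$. The enlarged list has bounded length and consists of sets of measure at most $\rho$. By Lemma \ref{lem-nomodel}, any $(F,\eps)$-model of it has $\eps\gg1/\ell\gg L^{-1/2}$.

Now let $E$ be the support of the factor of iid colouring. Suppose that $E'\subset E$ is jointly invariant with the colouring, has density $\eta\rho$, and leaves only finite $F$-components. Make $E'$ blank. This changes the densities of the support, the defects and the witnesses by $O(\eta\rho)$. The pattern at a non-blank site now depends only on the colouring of its component. Apply Proposition \ref{prop-gap} (1) to each component and use the mass transport principle. We get $0.49\le0.48+O(\ell\eta)$, so $\eta\gg L^{-1/2}$.
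\end{proof}

To work inside one group we must express the elements $s_i$ as long words, and force a model to respect these words using boundedly many sets. A tower of mean height $m$ need not have constant height. We control the variance of the height by erecting a triangle over each column.

\begin{lem}\label{lem-tower}
Let $\alpha,z\in\Gamma$ commute and let $m\ge1$. Let $A\subset X$ satisfy $\mu(A\cap\alpha^iz^jA)\le\rho^2$ for all $(i,j)\ne(0,0)$. Put
$$A'=\alpha^mA,\qquad T=\bigcup_{0\le i<m}\alpha^iA,\qquad R=\bigcup_{1\le j\le i<m}\alpha^iz^jA.$$
Let $\bar A,\bar A',\bar T,\bar R\subset\Gamma$ be finite, and let $\nu=\lambda|\cdot|$. Suppose that every combination of their translates by $1,\alpha,z,z\alpha$ has $\nu$-measure within $e$ of the measure of the same combination of $A,A',T,R$, where $e\ge m^4\rho^2$. Then $\nu(\bar A'\Delta\alpha^m\bar A)=O(m^4e)$.
\end{lem}
\begin{proof}
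Write $q=\mu(A)$ and $\bar D=\bar T\cup\bar R$. The translates of $A$ that make up $T$, $R$, $\alpha T$ and $\alpha R$ overlap in total measure $O(e)$. Comparing with $X$, we see that each of the sets
$$\bar T\setminus(\alpha\bar T\cup\bar A),\qquad\alpha\bar T\setminus(\bar T\cup\bar A'),\qquad\bar T\cap\bar R,\qquad z(\bar D\cap\alpha\bar D)\setminus\bar R$$
has measure $O(e)$. Moreover $\nu(\bar A),\nu(\bar A')\le q+e$, $\nu(\bar T)\ge mq-O(e)$ and $\nu(\bar D)\le\binom{m+1}2q+e$.

For $0\le j\le m$ let $T_j=\bar T\cap\alpha\bar T\cap\dots\cap\alpha^j\bar T$. Since $T_j\setminus T_{j+1}\subset\alpha^j(\bar T\setminus\alpha\bar T)$, we have
\begin{equation}\label{eq-Tj}
\nu(T_j)\ge(m-j)q-O(me).
\end{equation}
Let $j\ge1$ and $g\in T_j$. By induction on $j'\ge1$, the points $\alpha^{-i}z^{j'}g$ with $i\ge0$ and $i+j'\le j$ all lie in $\bar R$, unless one of these $O(m^2)$ points lies in $z(\bar D\cap\alpha\bar D)\setminus\bar R$. Therefore $\nu(z^jT_j\setminus\bar R)=O(m^2e)$. For $j<j'$ the set $z^jT_j\cap z^{j'}T_{j'}$ is contained in $z^j(\bar T\cap z^{j'-j}T_{j'-j})$, so it also has measure $O(m^2e)$. Thus the sets $z^jT_j$ are nearly disjoint and nearly contained in $\bar D$, and
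$$\sum_{j=0}^m\nu(T_j)\le\binom{m+1}2q+O(m^4e).$$
Comparing with \eqref{eq-Tj} gives $\nu(T_m)=O(m^4e)$.

Finally, $\alpha(T_{m-1}\setminus T_m)\subset\alpha^m(\bar T\setminus\alpha\bar T)$ and $\alpha T_{m-1}\setminus T_m\subset\alpha\bar T\setminus\bar T$. So $\alpha T_{m-1}$ lies in both $\alpha^m\bar A$ and $\bar A'$, up to measure $O(m^4e)$. By \eqref{eq-Tj} its measure is at least $q-O(me)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm-single}]
Choose integers $\ell_n\ge2^n/\kappa$ and let $G=\bigoplus_n\Gamma_{\ell_n}$. List the elements of $G$ as $g_1,g_2,\dots$, with repetitions, so that the elements $s_1,\dots,s_N$ of $\Gamma_{\ell_n}$ have indices $O(n)$. We use the embedding of Higman, Neumann and Neumann \cite{HNN}. In the free product of $G$ with the free group on $a,b$, the elements $b^{-m}ab^m$ form a free family, and so do the elements $g_ma^{-m}ba^m$. In the corresponding HNN extension $G'$, with stable letter $c$, we have
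\begin{equation}\label{eq-word}
g_m=c^{-1}\,b^{-m}\,a\,b^m\,c\,a^{-m}\,b^{-1}\,a^m .
\end{equation}
Let $\Gamma=G'\times\langle z\rangle$ with $z$ of infinite order. It is generated by $a,b,c,z$. Put $F=\{1,a,b,c,z,za,zb\}$.

Fix a large $n$, and let $A_0,A_1,\rho$ be as in Lemma \ref{lem-nomodel} for $\ell=\ell_n$. There is a homomorphism $\Gamma\to\ZZ^2$ which kills $G$ and $c$, sends $a,b$ to $(1,0)$, and sends $z$ to $(0,1)$. So, for $\alpha\in\{a,b\}$ and $A$ any translate of $A_0$ or $A_1$, the sets $\alpha^iz^jA$ depend on distinct left cosets of $\Gamma_{\ell_n}$. They are independent, and Lemma \ref{lem-tower} applies to $A$.

We now make a list of sets. For each $s_i$ and each $A_j$, apply the eight factors of the word \eqref{eq-word} for $s_i$ to $A_j$, one after another, and list all the sets obtained, including $A_j$ and $s_iA_j$. Two consecutive sets differ either by an element of $F$ or by a power $\alpha^m$ with $m=O(n)$. In the second case list also the sets $T$ and $R$ of Lemma \ref{lem-tower}. Finally add the atoms of Lemma \ref{lem-boolean}. The length of the list is at most an absolute constant $k$, and all its members have measure $O(n^2\rho)$.

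Take an $(F,\eps)$-model of this list, and let $B_j$ model $A_j$. By Lemma \ref{lem-boolean} we may use Lemma \ref{lem-tower} with $e=O(\eps n^2\rho+n^4\rho^2)$. Following the eight factors, we find that the set modelling $s_iA_j$ differs from $s_iB_j$ in $\lambda|\cdot|$-measure $O(n^4e)$. So the hypothesis of Lemma \ref{lem-nomodel} holds with $\eta=O(n^6\eps+n^8\rho)$. As $\rho\le e^{-\kappa^2\ell_n^2/2}$, the second term is negligible compared with $1/\ell_n$. We conclude that for large $n$
$$\eps_{\Gamma,F,k}(\delta)\gg\frac1{n^6\ell_n}\qquad\text{whenever }\delta\ge\delta_n:=e^{-\kappa^2\ell_n^2/3}.$$

For (1), take $\ell_n=2^n/\kappa$ and the least $n$ with $\delta_n\le\delta$. Then $\ell_n=O(\sqrt L)$ and $n=O(\log L)$. For (2), choose $\ell_n$ so large that $n^7\ell_n\phi(\delta_n)\le1$.
\end{proof}

\section{Questions}\label{sec-questions}

Theorems \ref{mthm-upper} and \ref{mthm-single} (2) leave one borderline case, which we could not decide.

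\begin{question}
Is $\eps_{\Gamma,F,k}(\delta)=o(L^{-1/2})$ for every fixed $\Gamma$, $F$ and $k$?
\end{question}

Our examples rely on large finite subgroups with expanding generators. For the groups relevant to cost problems in \cite{Fr} the rate may be better.

\begin{question}
Is $\eps_{\Gamma,F,k}(\delta)=O_{\Gamma,F,k}(L^{-1})$ when $\Gamma$ is Gromov hyperbolic?
\end{question}

The conjectures on profinite and compact actions in \cite[Section 8]{Fr} are not addressed here, since the drift requires a Gaussian structure.

\end{document}
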